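\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\newcommand{\tu}{\tilde u}
\newcommand{\tf}{\tilde f}
\newcommand{\tom}{\tilde\omega}

\title{Stable solutions and Serrin's problem in the energy class:\\ loss of regularity and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

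\begin{document}
\maketitle

\begin{abstract}
In every dimension $N\ge3$ we construct a smooth function $f\ge0$ such that, in every smooth bounded domain, the equation $-\De u=f(u)$ has a positive stable solution in $H^1_0$ that is unbounded in every ball. For the same $f$, Serrin's overdetermined problem has a stable solution of finite energy in every smooth bounded domain. Both facts follow from a flexibility theorem: smooth, strictly stable supersolutions can be approximated by stable solutions with the same Cauchy data. In the plane, instead, stable solutions of finite energy are always classical. Thus, for arbitrary nonlinearities, regularity in the energy class holds exactly up to dimension $2$, although a priori estimates hold up to dimension $9$.
\end{abstract}

\section*{Introduction}

Two celebrated theorems on the semilinear equation
\begin{equation}\label{eq}
-\De u=f(u)\quad\mbox{in }\Om
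\end{equation}
require almost nothing of the nonlinearity $f\in C^1(\RR)$. Here $\Om\subset\RR^N$ is a bounded domain with boundary $\Ga$ and outward normal $\nu$. The first is the symmetry theorem of J.~Serrin \cite{Se}: if a positive solution $u\in C^2(\ol\Om)$ satisfies
\begin{equation}\label{over}
u=0,\qquad u_\nu=-c\qquad\mbox{on }\Ga
\end{equation}
for a constant $c$, then $\Om$ is a ball. The second is the interior H\"older estimate, valid for $N\le9$ \cite{CFRS,HZZ}, for solutions that are \emph{stable}, that is, such that
\begin{equation}\label{stab}
\int_\Om f'(u)\,\xi^2\,dx\le\int_\Om|\na\xi|^2\,dx\quad\mbox{for every }\xi\in C_c^\infty(\Om).
\end{equation}

Both theorems concern classical solutions, whereas the natural space for \eqref{eq} and \eqref{stab} is $H^1$. We say that $u$ is an \emph{energy solution} if $u\in H^1(\Om)$, the functions $f(u)$ and $f'(u)$ belong to $L^1(\Om)$, and \eqref{eq} holds in the sense of distributions. The integrability of $f'(u)$ gives a meaning to \eqref{stab}. This is the usual notion of stable weak solution \cite{CFRS,PZZ}, except that we ask for global rather than local integrability. We shall prove that, in this class, both regularity and symmetry fail as soon as $N\ge3$.

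\bigskip
\noindent{\bf Some motivations.}
The two subjects appear side by side in G.~Poggesi's thesis \cite{Po}. Its first part studies Serrin's theorem by means of integral identities, and its second part contains the lecture notes \cite{CP}. Following H.~Brezis \cite{Br}, Section~3 of those notes asks in which dimensions stable solutions are bounded. The question is posed for the extremal solutions of Gelfand-type problems and, more generally, for stable solutions in $H^1_0(\Om)$.

Two restrictions have long been known to be necessary. The function $-2\log|x|$ is a stable energy solution with $f(u)=2(N-2)e^u$ when $N\ge10$. Also, there are singular stable solutions of infinite energy for $3\le N\le9$ \cite{BV}.

For $N\le9$, the a priori estimates for classical stable solutions are now well understood. After the results in low dimensions of \cite{Ne,Ca}, X.~Cabr\'e, A.~Figalli, X.~Ros-Oton and J.~Serra \cite{CFRS} proved that
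\begin{equation}\label{cfrs}
\|u\|_{C^\alpha(\ol B_{1/2})}\le C\,\|u\|_{L^1(B_1)},
\end{equation}
with $\alpha$ and $C$ depending only on $N$, provided $f\ge0$. Interior H\"older estimates without the sign condition were obtained for $N\le5$ by F.~Peng, Y.~R.-Y.~Zhang and Y.~Zhou \cite{PZZ}, and very recently for $N\le9$ by L.-H.~Huang, Y.~Zhou and W.~Zou \cite{HZZ}.

All three of these papers deduce the regularity of stable \emph{energy} solutions only when $f$ is convex (see also the survey \cite{Ca2}). Convexity serves to approximate the given solution by classical stable ones. One may suspect that it is a technical assumption, since X.~Cabr\'e and A.~Capella \cite{CC} proved that \emph{radial} stable solutions in $H^1(B_1)$ are bounded for $N\le9$ and every $f$. We show that it cannot be dropped.

\bigskip
\noindent{\bf Loss of regularity and symmetry.}
Our first result is the following.

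\begin{main}[Counterexamples in every domain]\label{thmA}
Let $N\ge3$, $a\ge0$ and $T>0$. There exists $f\in C^\infty(\RR)$ with
$$
f\ge a,\qquad f=a\ \mbox{ on }(-\infty,T],\qquad \lim_{t\to+\infty}\frac{f(t)}{t}=+\infty,
$$
that has the following property. Let $\Om$ be any bounded domain of class $C^\infty$ such that the solution $\tau$ of $-\De\tau=a$ in $\Om$, $\tau=0$ on $\Ga$, satisfies $\tau<T$ (this is no restriction if $a=0$). Then:
\begin{enumerate}[(i)]
\item equation \eqref{eq} has a positive stable energy solution $u\in H^1_0(\Om)$ that is essentially unbounded in every ball contained in $\Om$;
\item for every $c>\max_\Ga|\na\tau|$, equation \eqref{eq} has a positive stable energy solution $u\in H^1_0(\Om)$ that satisfies \eqref{over}, in the sense that
\begin{equation}\label{weakover}
\int_\Om\na u\cdot\na\xi\,dx=\int_\Om f(u)\,\xi\,dx-c\int_\Ga\xi\,dS_x\quad\mbox{for every }\xi\in C^1(\ol\Om).
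\end{equation}
If $\Ga$ is analytic, $u$ can be chosen smooth in a neighborhood of $\Ga$ in $\ol\Om$, so that \eqref{over} holds pointwise.
\end{enumerate}
\end{main}

Thus, for one fixed smooth nonlinearity, every smooth bounded domain solves Serrin's problem. Recent work on that problem in a weak setting, such as \cite{FZ,Zh}, deals with rough boundaries. Here the boundary may be analytic, and symmetry is lost through interior singularities. When $\Om$ is a ball, the solution in (i) is not radial, because radial $H^1$ functions are locally bounded away from the center. Hence the theorem of Gidas, Ni and Nirenberg \cite{GNN} fails in the energy class too.

Theorem \ref{thmA} is a consequence of a general flexibility property. We say that $v\in C^\infty(\Om)$ is a \emph{smooth supersolution} of \eqref{eq} if $v$ and $\na v$ are bounded and the \emph{defect}
$$
\om=-\De v-f(v),
$$
extended by zero outside $\Om$, is a non-negative Lipschitz function on $\RR^N$.

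\begin{main}[Flexibility]\label{thmB}
Let $N\ge3$, $0<\la\le1$, $g\in C^\infty(\RR)$, $T\in\RR$ and $\ve>0$. There exists $f\in C^\infty(\RR)$, with $f\ge g$ and $f=g$ outside a subset of $(T,\infty)$ of measure less than $\ve$, that has the following property.

Let $\Om$ be any bounded open set and let $v$ be a smooth supersolution of \eqref{eq}. Suppose that $U=\{\om>0\}$ is not empty and that, for some $\la'<\la$,
$$
\int_\Om f'(v)\,\xi^2\,dx\le\la'\int_\Om|\na\xi|^2\,dx\quad\mbox{for every }\xi\in H^1_0(\Om).
$$
Then, for every $\de>0$, equation \eqref{eq} has an energy solution $u$ such that:
\begin{enumerate}[(i)]
\item $\int_\Om f'(u)\,\xi^2\,dx\le\la\int_\Om|\na\xi|^2\,dx$ for every bounded $\xi\in H^1_0(\Om)$;
\item $u\ge v$, $u=v$ outside $U$, $u-v\in H^1_0(\Om)$ and $\|u-v\|_{L^2(\Om)}<\de$;
\item $\int_\Om\na(u-v)\cdot\na\xi\,dx=\int_\Om\big(f(u)+\De v\big)\,\xi\,dx$ for every $\xi\in C^1(\RR^N)$;
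\item $u$ is essentially unbounded in every ball contained in $U$.
\end{enumerate}
\end{main}

Items (ii) and (iii) say that $u$ and $v$ have the same Cauchy data. Notice that $\la$ may be arbitrarily small. The restriction on the dimension is sharp.

\begin{main}[Regularity in the plane]\label{thmC}
Let $N=2$ and $f\in C^1(\RR)$. Every energy solution of \eqref{eq} is locally bounded, and hence of class $C^2(\Om)$. If it belongs to $H^1_0(\Om)$, then it is bounded.
\end{main}

Theorems \ref{thmA} and \ref{thmC} settle the regularity question for stable energy solutions with arbitrary $f$. They do not settle it for non-decreasing $f$, which is the setting of the open problem displayed in \cite[Section 3.2]{CP}. Our nonlinearities can be taken positive and superlinear, but they decrease on a set of small measure, and the proof needs this. For non-decreasing and non-convex $f$, the question for energy solutions remains open, as far as we know.

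\bigskip
\noindent{\bf Outline of the method.}
We build a sequence of smooth stable supersolutions whose defects tend to zero in $L^1$. One step consists of three operations.

First, we gather a fixed fraction of the defect into many narrow Newtonian spikes. These are arranged to reach the same high level $t$ with the same large slope.

Secondly, we cut off each spike with a concave profile. This creates a thin layer in which $-\De u$ is large and nearly a function of $u$. A fixed fraction of $-\De u$ can then be transferred from the defect to the nonlinearity, by adding to $f$ a bump $\beta$ supported just above $t$.

Thirdly, we check stability. By concavity, the level sets are further apart at the top of a layer than at its bottom. Therefore the part of the layer where $\beta'(u)<0$ outweighs that where $\beta'(u)>0$, and the layer is stable even without boundary conditions.

The energy spent in one step is at most of the order of $t\int\om$. The levels grow linearly and the defects decay geometrically, so the total energy is finite.

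The general scheme of removing a defect step by step is that of J.~Nash \cite{Na} and of convex integration \cite{DS}. The spikes are the correctors used in the homogenization of perforated domains by D.~Cioranescu and F.~Murat \cite{CM}. The closest precedents that we know for Theorem \ref{thmA}~(i) are the everywhere discontinuous harmonic maps of T.~Rivi\`ere \cite{Ri} and the solutions with prescribed singular sets of \cite{Pa,MP}. Stability is not part of those statements, and the solutions in \cite{Pa,MP} have infinite energy. The proof of Theorem \ref{thmC} starts from G.~Talenti's inequality for distribution functions \cite{Ta}.

\bigskip
\noindent{\bf Plan of the work.}
Section \ref{s1} contains the two estimates that are responsible for stability. In Section \ref{s2} we carry out one step of the iteration. Theorems \ref{thmB} and \ref{thmA} are proved in Section \ref{s3}, and Theorem \ref{thmC} in Section \ref{s4}.

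\section{Two auxiliary estimates}\label{s1}

We first fix some notation. The ball with center $z$ and radius $r$ is $B_r(z)$, and $B_r=B_r(0)$. We write $S=\partial B_1$, and $|S|$ is its surface measure. The norm of $L^p(\Om)$ is $\|\cdot\|_{p,\Om}$. Throughout Sections \ref{s1} and \ref{s2}, the number $\la\in(0,1]$ is fixed.

The first lemma provides the profile of a layer and the bump that will be added to the nonlinearity.

\begin{lem}[A stable layer]\label{layer}
There exist a smooth concave function $\Phi:\RR\to\RR$, with $\Phi(s)=s$ for $s\le0$ and $\Phi(s)=\Phi(1)\in(0,1)$ for $s\ge1$, a non-negative function $b\in C_c^\infty((0,1))$, and constants $c_0>0$ and $\de_0\in(0,1/2]$ with the following properties.
\begin{enumerate}[(i)]
\item If $s\in\RR$ and $|e|\le\de_0$, then $b(\Phi(s)+e)\le-\Phi''(s)$. If moreover $s\notin(0,1)$, then $b$ and $b'$ vanish at $\Phi(s)+e$.
\item If $e$ and $\rho$ are continuous functions on $(0,1)$ with $|e|\le\de_0$ and $|\rho-1|\le\de_0$, then
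$$
\int_0^1 b(\Phi+e)\,\rho\,ds\ge c_0
$$
and
\begin{equation}\label{1d}
\int_0^1 b'(\Phi+e)\,\rho\,\xi^2\,ds\le\frac\la2\int_0^1(\xi')^2\,ds\quad\mbox{for every }\xi\in H^1(0,1).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $-\Phi''$ be a smooth function with integral $1$ that is positive in $(0,1)$ and zero elsewhere, and let $\Phi(s)=s$ for $s\le0$. Then $\Phi'>0$ in $(-\infty,1)$ and $\Phi'=0$ in $[1,\infty)$.

Take a non-negative smooth function $b_1\not\equiv0$ with compact support in $(\Phi(1/3),\Phi(2/3))$. An integration by parts gives
$$
\int_0^1b_1'(\Phi)\,ds=\int_{1/3}^{2/3}\frac{(b_1\circ\Phi)'}{\Phi'}\,ds=\int_{1/3}^{2/3}b_1(\Phi)\,\frac{\Phi''}{(\Phi')^2}\,ds<0.
$$
Hence we can fix $\de_0$ small and constants $c_1,C_1>0$ such that two facts hold. First, if $|e|\le\de_0$, then $\Phi(s)+e$ belongs to the support of $b_1$ only when $s\in[1/4,3/4]$. Secondly, for all $e$ and $\rho$ as in (ii), the function $q=b_1'(\Phi+e)\,\rho$ satisfies
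$$
|q|\le C_1,\qquad\int_0^1q\,ds\le-c_1,\qquad\mbox{and also}\quad\int_0^1b_1(\Phi+e)\,\rho\,ds\ge c_1.
$$

For $\xi\in H^1(0,1)$, set $D=\int_0^1(\xi')^2\,ds$. Since $|\xi-\xi(0)|\le D^{1/2}$, we have
$$
\int_0^1q\,\xi^2\,ds\le-c_1\,\xi(0)^2+2C_1|\xi(0)|\,D^{1/2}+C_1D\le\Big(\frac{C_1^2}{c_1}+C_1\Big)D.
$$
Finally, $-\Phi''$ has a positive minimum on $[1/4,3/4]$. Thus, all the assertions hold if $b$ is a sufficiently small positive multiple of $b_1$.
\end{proof}

Inequality \eqref{1d} uses part of the Dirichlet integral of the test function inside the new layers. The next lemma will show that the previous stability inequality can do without that part.

\begin{lem}[Harmonic replacement]\label{repl}
Let $0<\gamma<1$ and let $B_{\ell_i}(z_i)$ be finitely many disjoint balls with closures in $\Om$ and radii $\ell_i\le\gamma$. Let $L$ be a measurable subset of $\bigcup_iB_{\gamma\ell_i}(z_i)$. Then for every $\xi\in H^1_0(\Om)$ there exists $\xi^*\in H^1_0(\Om)$ such that $\|\xi-\xi^*\|_{2,\Om}\le2\gamma\,\|\na\xi\|_{2,\Om}$ and
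$$
\int_\Om|\na\xi^*|^2\,dx\le\int_{\Om\setminus L}|\na\xi|^2\,dx+2\gamma^{N/2}\int_\Om|\na\xi|^2\,dx.
$$
\end{lem}

\begin{proof}
Let $\xi^*$ be obtained from $\xi$ by harmonic replacement in each ball $B=B_{\ell_i}(z_i)$. The gradients of $\xi^*$ and $\xi-\xi^*$ are orthogonal in $L^2(B)$, so their norms do not exceed that of $\na\xi$. The first assertion follows from Poincar\'e's inequality in $H^1_0(B)$.

Since $|\na\xi^*|^2$ is subharmonic in $B$, we have $\int_{B\cap L}|\na\xi^*|^2\,dx\le\gamma^N\int_B|\na\xi|^2\,dx$. Therefore
$$
\int_B|\na\xi^*|^2\,dx=\int_B\na\xi\cdot\na\xi^*\,dx\le\frac12\int_{B\setminus L}|\na\xi|^2\,dx+\frac12\int_B|\na\xi^*|^2\,dx+\gamma^{N/2}\int_B|\na\xi|^2\,dx.
$$
We conclude by rearranging and summing over the balls.
\end{proof}

\section{Reducing the defect of a supersolution}\label{s2}

In this section $N\ge3$. Since we want a single nonlinearity to work in all domains, we must keep track of the quantities on which one step depends. For $f\in C^\infty(\RR)$ and $\La\ge2/\la$, let $\cS(f,\La)$ be the class of pairs $(\Om,u)$, where $\Om$ is a bounded open set and $u$ is a smooth supersolution of \eqref{eq} with defect $\om$, such that
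\begin{equation}\label{S1}
|\Om|\le\La,\qquad|u|+|\na u|\le\La,\qquad\om\le\La,\qquad\mathrm{Lip}(\om)\le\La,\qquad\int_\Om\om\,dx\ge\frac1\La,
\end{equation}
and
\begin{equation}\label{S2}
\int_\Om f'(u)\,\xi^2\,dx\le\Big(\la-\frac1\La\Big)\int_\Om|\na\xi|^2\,dx\quad\mbox{for every }\xi\in H^1_0(\Om).
\end{equation}

\begin{prop}[The iteration step]\label{step}
There exist $\theta,\ka_0\in(0,1)$ and $C>0$, depending only on $N$ and $\la$, with the following property.

Given $f\in C^\infty(\RR)$, $\La\ge2/\la$, $t\in\RR$, $\ka\in(0,\ka_0]$ and $\de>0$, there exist a non-negative function $\beta\in C_c^\infty((t,t+\ka))$ and a number $\tilde\La\ge16\La$ for which the following holds, with $\tf=f+\beta$. For every $(\Om,u)\in\cS(f,\La)$ with $u\le t-1$, there is a function $\tu$ such that $(\Om,\tu)\in\cS(\tf,\tilde\La)$. Moreover, if $\om$ and $\tom$ are the respective defects and $U=\{\om>0\}$, then:
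\begin{enumerate}[(i)]
\item $\tu-u\in C_c^\infty(U)$, $u\le\tu\le t+1$ and $\|\tu-u\|_{2,\Om}\le\de$;
\item $\tom\ge\om/16$, $\tom=0$ outside $U$, and $\int_\Om\tom\,dx\le(1-\theta)\int_\Om\om\,dx$;
\item $\|\na(\tu-u)\|_{2,\Om}^2\le C\,(t-\inf u)\int_\Om\om\,dx$;
\item $\|\tf(\tu)-f(u)\|_{1,\Om}+\ka\,\|\tf'(\tu)-f'(u)\|_{1,\Om}\le C\int_\Om\om\,dx$;
\item every point $x$ with $\om(x)\ge1/(2\La^2)$ lies within distance $\de$ of a point where $\tu>t$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi$, $b$, $c_0$ and $\de_0$ be as in Lemma \ref{layer}, and fix $\ka_0\le1/2$ such that $(1+\ka_0)^{-4}\ge1-\de_0$. For a large parameter $G$, we set
$$
\beta(y)=\frac{G^2}{\ka}\,b\Big(\frac{y-t}{\ka}\Big).
$$
We call \emph{data} the quantities $N,\la,f,\La,t,\ka,\de$. The symbols $O(\cdot)$ and $o(1)$ refer to $G\to\infty$. The bounds that they express, and the meaning of ``$G$ large'', depend only on the data and not on $(\Om,u)$. The letter $C$ denotes constants that depend only on $N$ and $\la$. We put $\om_*=1/(2\La^2)$.

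\medskip
\emph{Step 1: two functions on the unit ball.}
Let $E(x)=|x|^{2-N}/(N-2)$, so that $-\De E$ is $|S|$ times the Dirac mass at the origin. Fix a radial function $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and set
$$
\Psi=\eta\,E,\qquad C_0=\max_{1/2\le|x|\le1}|\De\Psi|>0.
$$

A second function is needed to compensate for the values that $f$ takes along a spike. Let $A=1+2\max\{|f(y)|:-\La\le y\le t+1\}$, and choose $\sigma\in(0,1/4)$ with $C_0A\,(2\sigma)^N\le\om_*/8$. Let $\varphi\in C_c^\infty(B_{2\sigma})$ be radial, with $0\le\varphi\le A$ and $\varphi=A$ in $B_\sigma$, and set
$$
\Theta=|S|^{-1}\,\eta\,(E*\varphi).
$$
Then $-\De\Theta=\varphi$ in $B_{1/2}$. Outside $B_{2\sigma}$, the function $\Theta$ equals $\Psi$ times the constant $|S|^{-1}\int\varphi\,dx\le A(2\sigma)^N$. Hence $\Theta\in C_c^\infty(B_1)$ and
\begin{equation}\label{Theta}
\Theta\ge0,\qquad-\De\Theta=A\ \mbox{ in }B_\sigma,\qquad-\De\Theta\ge-\frac{\om_*}8\ \mbox{ in }B_1.
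\end{equation}

\medskip
\emph{Step 2: the cells.}
The set $K=\{\om\ge\om_*\}$ is compact and, by \eqref{S1}, $\int_K\om\,dx\ge\frac12\int_\Om\om\,dx$. For $z\in K$ we define
\begin{equation}\label{param}
h=t-u(z),\qquad\alpha=\frac{\om(z)}{8C_0},\qquad R=\frac{(N-2)\,h}{G},\qquad m=G\,R^{N-1},\qquad\ell=\Big(\frac m\alpha\Big)^{1/N}.
\end{equation}
We have $1\le h\le t+\La$ and $\om_*\le\om(z)\le\La$. Thus, uniformly in $z$,
$$
\ell=O\big(G^{-(N-2)/N}\big)\qquad\mbox{and}\qquad R/\ell=O\big(G^{-2/N}\big).
$$
For $G$ large we therefore have $R<\ell/2$ and, because $\om$ is $\La$-Lipschitz,
\begin{equation}\label{compar}
\tfrac12\,\om(z)\le\om\le2\,\om(z)\quad\mbox{in }B_{3\ell}(z).
\end{equation}
In particular, $B_{3\ell}(z)\subset U$.

By compactness and Vitali's covering lemma, there are finitely many points $z_i\in K$ such that the \emph{cells} $B_{\ell_i}(z_i)$ are disjoint and the balls $B_{3\ell_i}(z_i)$ cover $K$. Here the index $i$ marks the quantities \eqref{param} at $z_i$. Since $m_i=\om(z_i)\,\ell_i^N/(8C_0)$, we deduce from \eqref{compar} that
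\begin{equation}\label{mass}
C^{-1}\int_\Om\om\,dx\le\sum_im_i\le C\int_\Om\om\,dx.
\end{equation}

\medskip
\emph{Step 3: definition of $\tu$.}
Outside the cells we set $\tu=u$. In a cell $B_\ell(z)$ we drop the index $i$, write $r=|x-z|$, and define
$$
\chi(x)=\alpha\,\ell^2\,\Psi\Big(\frac{x-z}\ell\Big),\qquad s=\frac{\chi-h}\ka,\qquad\hat\chi=h+\ka\,\Phi(s),\qquad\vartheta(x)=\ell^2\,\Theta\Big(\frac{x-z}\ell\Big),
$$
and
$$
\tu=u+\hat\chi+\vartheta.
$$
We have $\chi\le m\,r^{2-N}/(N-2)$, with equality for $r<\ell/2$. By \eqref{param}, on the sphere $r=R$ it holds that $\chi=h$ and $|\na\chi|=G$. The function $\hat\chi$ equals $\chi$ for $r\ge R$, is constant near $z$, and satisfies $0\le\hat\chi\le\chi$. Hence $\tu-u$ is non-negative and belongs to $C_c^\infty(U)$.

In the whole cell we can write
\begin{equation}\label{form}
\tu=t+\ka\,\big(\Phi(s)+e\big),\qquad\mbox{where}\quad e=\frac{u-u(z)+\vartheta}\ka=o(1).
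\end{equation}
For $G$ large, $|e|\le\de_0$, and so $\tu\le t+1$. Moreover, $\tu(z)>t$. Since the balls $B_{3\ell_i}(z_i)$ cover $K$, we obtain (v) for $G$ large.

Next, $\sum_i\ell_i^N\le\La/|B_1|$, and therefore
$$
\|\tu-u\|_{1,\Om}\le\sum_i\ell_i^{N+2}\int_{B_1}(\alpha_i\Psi+\Theta)\,dx=o(1).
$$
Both $u$ and $\tu$ take values in $[-\La,t+1]$. It follows that, for each $p\in[1,\infty)$,
\begin{equation}\label{small}
\|\tu-u\|_{p,\Om}+\|f(\tu)-f(u)\|_{p,\Om}+\|f'(\tu)-f'(u)\|_{p,\Om}=o(1).
\end{equation}
This completes the proof of (i).

The \emph{layer} of the cell is the annulus $\{0<s<1\}$, which is contained in $B_R(z)$. We denote the layers by $L_i$ and their union by $L$. By \eqref{form} and Lemma \ref{layer}~(i), the functions $\beta(\tu)$ and $\beta'(\tu)$ vanish in the cells outside $L$. They also vanish outside the cells, where $\tu\le t-1$. In a layer,
$$
|\na\chi|=m\,r^{1-N}=G\,(\chi/h)^{\frac{N-1}{N-2}}\qquad\mbox{and}\qquad1\le\chi/h\le1+\ka.
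$$
Hence the function $\rho=G^2/|\na\chi|^2$ satisfies
\begin{equation}\label{rho}
1-\de_0\le\rho\le1.
\end{equation}

\medskip
\emph{Step 4: $\tu$ is a supersolution.}
Outside the cells we have $\tom=\om$. In a cell,
$$
\tom=\om+\big[f(u)-f(\tu)-\De\vartheta\big]+\big[-\De\hat\chi-\beta(\tu)\big].
$$
In $B_{\sigma\ell}(z)$ the first bracket is positive, by \eqref{Theta} and the choice of $A$. In the rest of the cell we have $\tu-u=O(\ell^2)$. There, for $G$ large, the first bracket is at least $-\om_*/4$, again by \eqref{Theta}.

In $B_{\ell/2}(z)$ the function $\chi$ is harmonic away from $z$. By \eqref{rho}, \eqref{form} and Lemma \ref{layer}~(i),
$$
-\De\hat\chi=-\frac{\Phi''(s)}\ka\,|\na\chi|^2\ge-\frac{G^2}\ka\,\Phi''(s)\ge\beta(\tu),
$$
so the second bracket is non-negative. In the rest of the cell, it equals $-\De\chi\ge-\alpha\,C_0=-\om(z)/8$.

Since $\om_*\le\om(z)$, from \eqref{compar} we obtain
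$$
\tom\ge\Big(\frac12-\frac14-\frac18\Big)\,\om(z)\ge\frac\om{16}.
$$

\medskip
\emph{Step 5: the defect decreases.}
In a layer we use polar coordinates, with $s\in(0,1)$ in place of $r$. Since $|ds|=\ka^{-1}|\na\chi|\,dr$ and $r^{N-1}=m/|\na\chi|$, the volume element is $\ka\,m\,G^{-2}\rho\,ds\,dS$. Therefore, for every smooth function $\xi$,
\begin{align}
\int_{L_i}\beta(\tu)\,dx&=m_i\int_S\int_0^1b(\Phi+e)\,\rho\,ds\,dS,\label{I1}\\
\int_{L_i}\beta'(\tu)\,\xi^2\,dx&=\frac{m_i}\ka\int_S\int_0^1b'(\Phi+e)\,\rho\,\xi^2\,ds\,dS,\label{I2}\\
\int_{L_i}(\partial_r\xi)^2\,dx&=\frac{m_i}\ka\int_S\int_0^1(\partial_s\xi)^2\,ds\,dS.\label{I3}
\end{align}
By \eqref{I1}, Lemma \ref{layer}~(ii) and \eqref{mass}, there is $\theta\in(0,1)$, depending only on $N$ and $\la$, such that $\int_\Om\beta(\tu)\,dx\ge2\theta\int_\Om\om\,dx$. Because $\tu-u$ has compact support,
$$
\int_\Om\tom\,dx=\int_\Om\om\,dx+\int_\Om\big(f(u)-f(\tu)\big)\,dx-\int_\Om\beta(\tu)\,dx\le(1-2\theta)\int_\Om\om\,dx+o(1).
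$$
As $\int_\Om\om\,dx\ge1/\La$, this and Step 4 give (ii) for $G$ large.

The same change of variables gives
$$
\|\beta(\tu)\|_{1,\Om}+\ka\,\|\beta'(\tu)\|_{1,\Om}\le C\sum_im_i.
$$
Together with \eqref{mass} and \eqref{small}, this yields (iv) for $G$ large.

\medskip
\emph{Step 6: the energy.}
We have $|\na\hat\chi|\le|\na\chi|$, and $\na\hat\chi=0$ where $\chi\ge h+\ka$. Hence
$$
\int_{B_{\ell/2}(z)}|\na\hat\chi|^2\,dx\le\int_{B_{\ell/2}(z)\cap\{\chi<h+\ka\}}m^2\,r^{2-2N}\,dx\le|S|\,m\,(h+\ka)\le2\,|S|\,m\,(t-\inf u).
$$
In the rest of the cell $|\na\hat\chi|=O(\ell)$, and in the whole cell $|\na\vartheta|=O(\ell)$. The total contribution of these terms is $o(1)$. Since $(t-\inf u)\int_\Om\om\,dx\ge1/\La$, item (iii) follows from \eqref{mass} for $G$ large.

\medskip
\emph{Step 7: stability.}
Set $\la'=\la-1/\La\ge\la/2$. Let $\xi\in C_c^\infty(\Om)$ and $D=\int_\Om|\na\xi|^2\,dx$. We apply \eqref{1d} along each ray and use \eqref{I2} and \eqref{I3}, to obtain
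\begin{equation}\label{new}
\int_\Om\beta'(\tu)\,\xi^2\,dx\le\frac\la2\int_L|\na\xi|^2\,dx\le\la'\int_L|\na\xi|^2\,dx.
\end{equation}

By \eqref{small} with $p=N/2$ and the inequalities of H\"older and Sobolev,
$$
\int_\Om f'(\tu)\,\xi^2\,dx\le\int_\Om f'(u)\,\xi^2\,dx+o(1)\,D.
$$
Now apply Lemma \ref{repl} to the cells, with $\gamma=\max_i\max\{\ell_i,R_i/\ell_i\}=o(1)$. The function $f'(u)$ is bounded in terms of the data, and $\|\xi\|_{2,\Om}\le C\La^{1/N}D^{1/2}$. Thus, by \eqref{S2} applied to $\xi^*$,
$$
\int_\Om f'(u)\,\xi^2\,dx\le\int_\Om f'(u)\,(\xi^*)^2\,dx+o(1)\,D\le\la'\int_{\Om\setminus L}|\na\xi|^2\,dx+o(1)\,D.
$$
Adding \eqref{new}, we conclude that, for $G$ large,
\begin{equation}\label{newstab}
\int_\Om\tf'(\tu)\,\xi^2\,dx\le\big(\la'+o(1)\big)\,D\le\Big(\la-\frac1{2\La}\Big)\,D.
\end{equation}
Since $\tf'(\tu)$ is bounded, this extends to every $\xi\in H^1_0(\Om)$.

\medskip
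\emph{Step 8: choice of $G$ and $\tilde\La$.}
Fix $G$, depending only on the data, so large that all the above holds. This determines $\beta$.

The numbers $h_i$, $\alpha_i$ and $\ell_i$ now lie in a compact subset of $(0,\infty)$ that depends only on the data. Hence the derivatives of $\tu-u$ up to order three are bounded in terms of the data. The same is then true of the function
$$
\tom-\om=-\De(\tu-u)+f(u)-\tf(\tu)\in C_c^\infty(\Om)
$$
and of its gradient. Finally, $\int_\Om\tom\,dx\ge1/(16\La)$ by (ii). In view of \eqref{newstab}, we get $(\Om,\tu)\in\cS(\tf,\tilde\La)$ for some $\tilde\La\ge16\La$ that depends only on the data.
\end{proof}

\section{Flexibility results}\label{s3}

We now iterate Proposition \ref{step}. The nonlinearity is constructed first, with no reference to a domain or to a supersolution.

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $\ka\le\min\{\ka_0,\ve/2\}$ and, for $k\ge1$, set
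$$
t_k=T+2k,\qquad\ka_k=\ka/k^2,\qquad\de_k=2^{-k}.
$$
Let $f_1=g$ and $\La_1=2/\la$. Given $f_k$ and $\La_k$, let $\beta_k$ and $\La_{k+1}$ be those provided by Proposition \ref{step} for the data $f_k,\La_k,t_k,\ka_k,\de_k$, and put $f_{k+1}=f_k+\beta_k$. We define
$$
f=g+\sum_{k\ge1}\beta_k.
$$
The sum is locally finite, so $f$ is smooth and $f\ge g$. The set $\{f\ne g\}$ lies in $(T,\infty)$ and has measure at most $\sum_k\ka_k<\ve$. Also, $f=f_k$ on $(-\infty,t_k]$ and $\La_k\ge16^{k-1}$.

Let $\Om$, $v$ and $\de$ be as in the statement. If $j$ is large enough, then $v\le t_j-1$, $(\Om,v)\in\cS(f_j,\La_j)$ and $2^{1-j}<\de$. Set $u_j=v$ and, for $k\ge j$, let $u_{k+1}$ be obtained from $u_k$ by Proposition \ref{step}. The induction can be continued because $u_{k+1}\le t_k+1=t_{k+1}-1$.

Since $u_k\le t_k-1$, we have $f_k(u_k)=f(u_k)$ and $f_k'(u_k)=f'(u_k)$. The defects $\om_k=-\De u_k-f(u_k)$ vanish outside $U$ and satisfy
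\begin{equation}\label{decay}
\om_k\ge16^{\,j-k}\,\om,\qquad\int_\Om\om_k\,dx\le(1-\theta)^{k-j}\int_\Om\om\,dx.
\end{equation}
Items (iii) and (iv) of the proposition then give
\begin{align*}
\|\na(u_{k+1}-u_k)\|_{2,\Om}^2&\le C\,(t_k-\inf v)\,(1-\theta)^{k-j}\int_\Om\om\,dx,\\
\|f(u_{k+1})-f(u_k)\|_{1,\Om}+\|f'(u_{k+1})-f'(u_k)\|_{1,\Om}&\le\frac{C\,k^2}\ka\,(1-\theta)^{k-j}\int_\Om\om\,dx.
\end{align*}
Hence $u_k-v$ is a Cauchy sequence in $H^1_0(\Om)$, while $f(u_k)$ and $f'(u_k)$ are Cauchy sequences in $L^1(\Om)$. The sequence $u_k$ is non-decreasing, so it converges almost everywhere to its limit $u\in H^1(\Om)$. By continuity of $f$ and $f'$,
\begin{equation}\label{conv}
f(u_k)\to f(u)\quad\mbox{and}\quad f'(u_k)\to f'(u)\quad\mbox{in }L^1(\Om).
\end{equation}

Item (ii) of the theorem is now clear, since $\|u-v\|_{2,\Om}\le\sum_{k\ge j}2^{-k}<\de$. Item (i) follows from \eqref{S2} for $u_k$ and \eqref{conv}.

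As $u_k-v\in C_c^\infty(\Om)$, for every $\xi\in C^1(\RR^N)$ we have
$$
\int_\Om\na(u_k-v)\cdot\na\xi\,dx=\int_\Om\big(f(u_k)+\om_k+\De v\big)\,\xi\,dx.
$$
Letting $k\to\infty$, by \eqref{decay} and \eqref{conv} we obtain (iii). In particular, $u$ is an energy solution.

Finally, let $B_r(x)\subset U$. By \eqref{decay} and the bound $\La_k\ge16^{k-1}$, for all large $k$ we have $\om_k(x)\ge1/(2\La_k^2)$ and $\de_k<r$. By item (v) of the proposition, the continuous function $u_{k+1}$ exceeds $t_k$ on a non-empty open subset of $B_r(x)$. Since $u\ge u_{k+1}$ and $t_k\to\infty$, item (iv) follows.
\end{proof}

To deduce Theorem \ref{thmA}, we only need suitable supersolutions.

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $g\in C^\infty(\RR)$ with $g\ge a$, $g=a$ on $(-\infty,T]$, and $g(t)/t\to+\infty$ as $t\to+\infty$. Let $f$ be given by Theorem \ref{thmB} with $\la=1$ and any $\ve$.

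Suppose that $\psi\in C^\infty(\ol\Om)$ satisfies
\begin{equation}\label{psi}
\psi>0\ \mbox{ and }-\De\psi\ge0\ \mbox{ in }\Om,\qquad\psi=\De\psi=0\ \mbox{ on }\Ga,\qquad\tau+\psi<T\ \mbox{ in }\ol\Om.
\end{equation}
Then $v=\tau+\psi$ is a positive smooth supersolution that vanishes on $\Ga$. Its defect is $-\De\psi\not\equiv0$, and $f'(v)=0$. Thus, Theorem \ref{thmB} applies and gives a positive stable energy solution $u\in H^1_0(\Om)$.

\medskip
(i) Let $\tau_1$ solve $-\De\tau_1=1$ in $\Om$, $\tau_1=0$ on $\Ga$. Let $\psi$ solve $-\De\psi=\epsilon\,\tau_1$ in $\Om$, $\psi=0$ on $\Ga$. For small $\epsilon>0$, condition \eqref{psi} holds and $U=\Om$. The assertion is then item (iv) of Theorem \ref{thmB}.

\medskip
(ii) The function $k=c+\tau_\nu=c-|\na\tau|$ is smooth and positive on $\Ga$. It suffices to find $\psi$ satisfying \eqref{psi} and $\psi_\nu=-k$. Indeed, in that case $v_\nu=-c$, and \eqref{weakover} follows from item (iii) of Theorem \ref{thmB} and the divergence theorem applied to $v$.

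Extend $k$ smoothly, let $d$ be the distance from $\Ga$, and set
$$
\zeta=k\,d-\tfrac12\,d^2\,\De(k\,d)
$$
near $\Ga$. On $\Ga$ we have $\zeta=\De\zeta=0$ and $\zeta_\nu=-k$. Hence, in a thin collar of $\Ga$, the function $\zeta$ is comparable to $d$, and $|\na\zeta|\ge c_1$ and $|\De\zeta|\le C_1\zeta$ for some constants $c_1,C_1>0$.

Define $Z$ on $[0,\infty)$ by $Z(0)=0$ and
$$
Z'(s)=\exp\Big(-\frac{s^2}{1-s^2}\Big)\ \mbox{ for }0\le s<1,\qquad Z'(s)=0\ \mbox{ for }s\ge1.
$$
Then $Z$ is smooth, $Z''(0)=0$ and $-Z''(s)\ge2s\,Z'(s)$. For small $\epsilon>0$, set $\psi=\epsilon\,Z(\zeta/\epsilon)$ in the collar and $\psi=\epsilon\,Z(1)$ in the rest of $\Om$. This function is smooth, with $\psi_\nu=-k$ and $\psi=\De\psi=0$ on $\Ga$. In the collar,
$$
-\De\psi=-\epsilon^{-1}Z''\,|\na\zeta|^2-Z'\,\De\zeta\ge Z'\,\zeta\,\big(2c_1^2\,\epsilon^{-2}-C_1\big)\ge0.
$$
Since $\psi\le\epsilon$, condition \eqref{psi} holds for $\epsilon$ small.

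If $\Ga$ is analytic, then so is $k$. By the Cauchy--Kovalevskaya theorem, we can take $\zeta$ harmonic near $\Ga$, with $\zeta=0$ and $\zeta_\nu=-k$ on $\Ga$. We then use a smooth concave function $Z$ that equals $s$ near $0$ and is constant for $s\ge1$. The defect of $v$ vanishes near $\Ga$, and hence $u=v$ there.
\end{proof}

\begin{rem}[On the closure of the set of solutions]
Suppose that $g$ is bounded from below. By Fatou's lemma, every $L^2$ limit $v$ of energy solutions satisfies $-\De v\ge f(v)$ in the sense of distributions. Thus, the sign condition on the defect in Theorem \ref{thmB} is necessary.
\end{rem}

\begin{rem}[On approximation by classical solutions]
Let $3\le N\le9$ and let $u$ be the solution in Theorem \ref{thmA}~(i). By \eqref{cfrs}, there is no ball in which $u$ is an $L^1$ limit of classical stable solutions, even if the nonlinearity is allowed to vary among all non-negative $C^1$ functions. Hence the approximation theorems of \cite{CFRS,PZZ,HZZ} cannot be extended to arbitrary $f$.
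\end{rem}

\section{Regularity in the plane}\label{s4}

In dimension two, stability is not needed. The integrability of $f'(u)$, which is part of its formulation, is enough.

\begin{lem}\label{plane}
Let $D\subset\RR^2$ be a bounded open set, let $f\in C^1(\RR)$, and let $u$ be an energy solution of \eqref{eq} in $D$. If $(u-s_0)^+\in H^1_0(D)$ for some $s_0\in\RR$, then $u$ is bounded from above.
\end{lem}

\begin{proof}
For $s>s_0$, set
$$
\mu(s)=|\{u>s\}|,\qquad M(s)=\int_{\{u>s\}}|f(u)|\,dx.
$$
Suppose, by contradiction, that $\mu(s)>0$ for every $s$.

We first recall the argument of \cite{Ta}. For $h>0$, the function $\min\{(u-s)^+,h\}$ is bounded and belongs to $H^1_0(D)$, so it is an admissible test function. This gives $\int_{\{s<u<s+h\}}|\na u|^2\,dx\le h\,M(s)$. By the isoperimetric inequality, the coarea formula and the Cauchy--Schwarz inequality,
$$
h\,\sqrt{4\pi\,\mu(s+h)}\le\int_{\{s<u<s+h\}}|\na u|\,dx\le\sqrt{h\,M(s)}\,\sqrt{\mu(s)-\mu(s+h)}.
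$$
Hence $M>0$ and, letting $h\to0$,
\begin{equation}\label{tal}
4\pi\,\mu(s)\le-\mu'(s)\,M(s)\quad\mbox{for almost every }s>s_0.
\end{equation}
It follows that
$$
4\pi\int_{s_0}^\infty|f'|\,\frac\mu M\,ds\le\int_{s_0}^\infty|f'|\,(-\mu')\,ds\le\int_D|f'(u)|\,dx<\infty.
$$
Choose $s_1>s_0$ such that $\int_{s_1}^\infty|f'|\,(\mu/M)\,ds\le1/2$. Since $M$ is non-increasing, for $s\ge s_1$ we have
$$
M(s)\le|f(s)|\,\mu(s)+\int_s^\infty|f'(y)|\,\mu(y)\,dy\le|f(s)|\,\mu(s)+\frac12\,M(s).
$$
Thus $M\le2\,|f|\,\mu$ on $[s_1,\infty)$. In particular, $f$ does not vanish there, and
$$
\int_{s_1}^\infty\frac{|f'|}{|f|}\,ds\le2\int_{s_1}^\infty|f'|\,\frac\mu M\,ds\le1.
$$
Therefore $f$ is bounded on $[s_1,\infty)$, and so $M\le C\mu$ there for some constant $C$. By \eqref{tal}, $-\mu'\ge4\pi/C$ almost everywhere in $(s_1,\infty)$. This is impossible, because $\mu$ is finite, positive and non-increasing.
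\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $x\in\Om$. For almost every small $r$, the trace of $u$ on the circle $\partial B_r(x)$ belongs to $H^1(\partial B_r(x))$, and hence is bounded. Lemma \ref{plane} then applies in $D=B_r(x)$, with $s_0$ large, both to $u$ and to $-u$. The latter solves \eqref{eq} with the nonlinearity $-f(-s)$. Thus $u$ is locally bounded, and $u\in C^2(\Om)$ by elliptic regularity. If $u\in H^1_0(\Om)$, we apply the lemma to $u$ and $-u$ with $D=\Om$ and $s_0=0$.
\end{proof}

\begin{rem}
If $\Om\subset\RR^2$ is smooth, Theorem \ref{thmC} and boundary regularity show that energy solutions in $H^1_0(\Om)$ belong to $C^2(\ol\Om)$. Serrin's theorem then applies to the positive ones. Hence both items of Theorem \ref{thmA} are false for $N=2$.
\end{rem}

\end{document}
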